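\documentclass[12pt, notitlepage]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title{Carries, dials, and group extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A good choice of digits makes carries rare. Diaconis, Shao and Soundararajan \cite{DSS} studied how rare they can be in an arbitrary group, and proved that an extension splits if fewer than $2/9$ of the products carry. This paper describes what happens up to the proportion $1/4$ and a little beyond. In that range every extension is governed by ordinary arithmetic in some base $m$, and the least possible proportion of carries is exactly $\lfloor m^2/4\rfloor/m^2$. This gives the sharp splitting threshold for every quotient group that is not perfect, and a corresponding improvement in homomorphism testing. We also show that the two-dimensional conjecture of \cite{DSS} is false.

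\subsection{Carries}

Throughout, $H$ is a normal subgroup of finite index $n$ in a group $G$, the quotient is $Q=G/H$, and $X$ is a set of coset representatives. A pair $x,y\in X$ \emph{carries} if $xy\notin X$. Put
\[
C(X)=\frac{|\{(x,y)\in X^2: xy\in X\}|}{n^2},\qquad C(G,H)=\max_X C(X).
\]
Thus $C(G,H)=1$ exactly when $H$ has a complement, that is, when the extension splits.

\begin{example}
For $m\Z\subset\Z$, the balanced digits $-m/2<j\le m/2$ give $C(X)=1-\lfloor m^2/4\rfloor/m^2$. This is $3/4$ for even $m$, and runs through $7/9,\ 19/25,\ 37/49,\ldots$ for $m=3,5,7,\ldots$.
\end{example}

\begin{example}
Let $G$ be the infinite dihedral group of maps $u\mapsto j\pm u$ of $\Z$, and let $H$ consist of the translations by multiples of an odd number $m$. The $2m$ maps with $|j|<m/2$ give the same value $3/4+1/(4m^2)$. For $m\ge3$ the quotient is dihedral, and has no cyclic quotient of odd order greater than $1$.
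\end{example}

The main theorem of \cite{DSS} is that $C(X)>7/9$ forces splitting. It rests on a theorem of Ben-Or, Coppersmith, Luby and Rubinfeld \cite{BCLR} about approximate homomorphisms. Better bounds were known in special families. The optimality of balanced digits was proved for $\Z$ in \cite{DSS}, for $\Z/p^2\Z$ by Alon \cite{Alon} and in \cite{DSS}, and for cyclic groups of prime power order by Monopoli \cite{Mon}. Monopoli also obtained $C(X)\le 3/4+o(1)$ as $b\to\infty$ for $b(\Z/q\Z)\subset\Z/q\Z$, when $b$ and $q/b$ have the same prime factors. For general groups we know of no earlier result below $7/9$.

\subsection{Group theory}

In both examples the group acts on a line, and the digits are the elements that move the origin least. The following definition keeps just this feature.

\begin{definition}[Dials]
Let $m\ge2$. A \emph{dial of base $m$} for $(G,H)$ is a graph, not necessarily connected, in which every vertex has two neighbours, together with a vertex-transitive action of $G$ such that
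\begin{enumerate}
\item $H$ acts freely on the vertices, with $m$ orbits;
\item any $m$ consecutive vertices lie in different $H$-orbits.
\end{enumerate}
Number one component consecutively as $v_j$, $j\in\Z$ (periodically, if it is a cycle). We call
\[
Y=\{g\in G:\ gv_0=v_j\text{ for some }-m/2<j\le m/2\}
\]
a \emph{balanced set of base $m$}. A dial of base $1$, and likewise a balanced set of base $1$, means a complement to $H$.
\end{definition}

A dial is a strong restriction. The stabilizer $K$ of a vertex satisfies $K\cap H=\{1\}$ and $[G:HK]=m$, so the extension splits over a subgroup of index $m$ in $Q$. For $m\ge3$ the $H$-orbits form an $m$-gon on which $Q$ acts transitively. If $m$ is also odd, then $Q$ has a quotient that is cyclic of order $m$ or dihedral of order $2m$.

\begin{theorem}\label{thm:main}
If $C(X)>3/4$, then there is a balanced set $Y$ of odd base $m\geq 1$ such that
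\[
C(X)\le \frac34+\frac1{4m^2}-\big(4C(X)-3\big)\frac{|X\setminus Y|}{n}.
\]
\end{theorem}

The values $3/4+1/(4m^2)$ accumulate at $3/4$, so this is a natural place for the classification to stop. In fact it continues.

\begin{theorem}\label{thm:gap}
There is an absolute constant $c>0$ such that if $C(X)>3/4-c$, then $(G,H)$ has a dial.
\end{theorem}

Balanced sets do at least as well as balanced digits (Proposition \ref{prop:count}). The two theorems therefore give the following.

\begin{corollary}\label{cor:spectrum}
Exactly one of the following holds.
\begin{enumerate}
\item There is a dial of odd base. If $m$ is the least such base, then $C(G,H)=3/4+1/(4m^2)$, and the optimal $X$ are precisely the balanced sets of base $m$.
\item There are dials, but only of even base, and $C(G,H)=3/4$.
\item There is no dial, and $C(G,H)\le 3/4-c$.
\end{enumerate}
\end{corollary}

For instance, in Monopoli's setting only the trivial subgroup meets $H$ trivially. The only base is then $b$, and the exact answer is $1-\lfloor b^2/4\rfloor/b^2$ for every $b$.

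For a finite group $Q$, let $p$ be the least odd prime such that $Q$ has a cyclic quotient of order $p$ or a dihedral quotient of order $2p$, and put $\kappa(Q)=3/4+1/(4p^2)$. If there is no such prime, put $\kappa(Q)=3/4$.

\begin{corollary}\label{cor:threshold}
If $C(X)>\kappa(Q)$, then the extension splits. This threshold is best possible for every $Q$ that is not perfect. If $Q$ is perfect, then $C(X)>3/4-c$ already forces splitting.
\end{corollary}

So the constant $7/9$ is needed only when $Q$ maps onto $\Z/3\Z$ or $S_3$.

\subsection{Additive combinatorics}

We measure a group element by how far it moves $X$. The balls of this length function are the symmetry sets in Fournier's argument \cite{Fournier}, \cite[Section 5]{DSS}, and choosing the shortest element of each coset is the majority decoding of \cite{BCLR}. The proportion of carries is at least the mean distance in the resulting metric on $Q$. There are then two cases.

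If the diameter is less than $1/2$, a small mean distance produces two balls with an unusually small product set. We analyse these with a result in the spirit of the theorems of Kneser \cite{Kneser} and Vosper \cite{Vosper}. Its proof uses the method of atoms of Watkins \cite{Watkins} and Hamidoune \cite{Ham}. DeVos \cite{DeVos} has classified critical product sets in all groups, but our situation allows a short direct argument.

If the diameter is close to $1/2$, we show that either the extension splits or $Q$ is nearly isometric to a subset of a circle. A circle emerges from near equality in a similar way in the inverse theorems of Tao \cite{Tao} and Jing and Tran \cite{JT}. The last step is an averaging of the kind used by Kazhdan \cite{Kazhdan}. No outside results are needed in the proofs.

Section \ref{sec:count} counts carries for balanced sets. Section \ref{sec:metric} reduces the two theorems to the two cases just described, which are treated in Sections \ref{sec:small} and \ref{sec:large}. Section \ref{sec:hom} proves Corollary \ref{cor:threshold} and turns to approximate homomorphisms. The last section contains two counterexamples and some questions.

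\section{The easy direction: Counting carries on a dial}\label{sec:count}

\begin{proposition}\label{prop:count}
A balanced set $Y$ of base $m$ is a set of coset representatives, and $C(Y)\ge 1-\lfloor m^2/4\rfloor/m^2$.
\end{proposition}

\begin{proof}
Assume $m\ge2$ and let $I=\Z\cap(-m/2,m/2]$. The $v_j$ with $j\in I$ represent the orbits of the free action of $H$, so each coset has exactly one element in $Y$. Each $j\in I$ accounts for $n/m$ elements.

An element $g$ with $gv_0=v_j$ is either a rotation $v_i\mapsto v_{j+i}$ or a reflection $v_i\mapsto v_{j-i}$. For $g\in Y$, the number of $y\in Y$ with $gy\notin Y$ is at most $n/m$ times $|(j\pm I)\setminus I|$. This last quantity is $|j|$, except that it is $|j-1|$ for a reflection when $m$ is even. Since $\sum_{j\in I}|j|=\lfloor m^2/4\rfloor$, the odd case follows.

For even $m$, let $R_j$ be the number of reflections taking $v_0$ to $v_j$. We need the total correction $\sum_{j\in I,\,j\le0}R_j-\sum_{j\in I,\,j\ge1}R_j$ to be nonpositive. Inversion matches the rotations by $j$ with those by $-j$, so $R_j=R_{-j}$ and the correction is $R_0-R_{m/2}$. If $R_0>0$, then half of the stabilizer of $v_0$ consists of reflections and all the $R_j$ are equal. Hence $R_0\le R_{m/2}$ in every case.
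\end{proof}

\section{Carries and distances}\label{sec:metric}

For $g,g'\in G$ define
\[
\|g\|=\frac{|X\setminus gX|}{n},\qquad D(g,g')=\|g^{-1}g'\|=\frac{|gX\setminus g'X|}{n}.
\]
Then $D$ is a left-invariant pseudometric. Write $\bar g$ for the image of $g$ in $Q$, and call $g$ a \emph{lift} of $\bar g$. As $g$ runs over the lifts of $q\in Q$, the sets $gX$ partition $G$. Therefore
\begin{equation}\label{eq:sum}
\sum_{\bar g=q}(1-\|g\|)=1 .
\end{equation}
Taking $q=1$ shows that \emph{distinct lifts of the same element are at distance $1$}. In particular their norms add up to at least $1$. Also, at most two lifts of an element have norm below $2/3$.

Let $\sigma(q)$ be a lift of least norm, and put $\ell(q)=\|\sigma(q)\|$. Then $d(p,q)=\ell(p^{-1}q)$ is a left-invariant pseudometric on $Q$, and
\begin{equation}\label{eq:mult}
\sigma(p)\sigma(q)=\sigma(pq)\quad\text{whenever}\quad \ell(p)+\ell(q)+\ell(pq)<1.
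\end{equation}
Let $\mu$ be the mean of $\ell$ and $\rho$ its maximum. We have
\begin{equation}\label{eq:basic}
1-C(X)=\frac1n\sum_{x\in X}\|x\|\ \ge\ \mu\ \ge\ \frac\rho2 .
\end{equation}
The last inequality follows by averaging $d(1,y)\le d(1,q)+d(q,y)$ over $q$.

Suppose that $\gamma=1-2\rho$ is positive, and let $Y=\sigma(Q)$. Elements outside $Y$ have norm at least $1-\rho=\rho+\gamma$. Thus $Y=\{g:\|g\|<1/2\}$, and
\begin{equation}\label{eq:stab}
1-C(X)\ge\mu+\gamma\tau,\qquad\text{where }\tau=|X\setminus Y|/n.
\end{equation}

\begin{proposition}[Small diameter]\label{prop:small}
Suppose that $\gamma>0$. Then either $Y$ is a balanced set of odd base $m$ and $\mu\ge\frac14(1-m^{-2})$, or $C(X)\le 3/4-\gamma/32$.
\end{proposition}

\begin{proposition}[Large diameter]\label{prop:large}
There is an absolute constant $\delta>0$ such that if $C(X)\ge3/4-\delta^2$ and $\rho\ge1/2-\delta^2$, then $(G,H)$ has a dial.
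\end{proposition}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:gap}, assuming the Propositions]
If $C(X)>3/4$, then \eqref{eq:basic} gives $\gamma\ge4C(X)-3>0$. The first alternative of Proposition \ref{prop:small} must hold, and \eqref{eq:stab} gives Theorem \ref{thm:main}.

For Theorem \ref{thm:gap} take $c=\delta^2/16$. If $\rho\ge1/2-\delta^2$, apply Proposition \ref{prop:large}. Otherwise $\gamma/32>c$, and the first alternative of Proposition \ref{prop:small} holds again.
\end{proof}

\section{The first case: Small diameter}\label{sec:small}

Suppose that $\gamma>0$, so that $1\in Y=Y^{-1}$. Let $K=\{g:gY=Y\}$. This is a subgroup contained in $Y$, so $K\cap H=\{1\}$, and $KYK=Y$ by symmetry. Put $\Omega=G/K$ and $m=n/|K|$. If $m=1$, then $Y=K$ is a complement and Proposition \ref{prop:small} holds. Assume from now on that $m\ge2$.

For $v=gK$ let $N(v)\subset\Omega$ be the set of cosets contained in $gY$. The relation $u\in N(v)$ is reflexive, symmetric and $G$-invariant. Moreover:
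\begin{itemize}
\item $H$ acts freely on $\Omega$ with $m$ orbits, and each $N(v)$ contains exactly one point of each orbit;
\item $N(u)\ne N(v)$ whenever $u\ne v$.
\end{itemize}
In this section ``orbit'' always means $H$-orbit. A \emph{rectangle} is a pair $(U,V)$ of nonempty subsets of $\Omega$ with $V\subset N(u)$ for all $u\in U$. Then $(V,U)$ is also a rectangle, and each side meets each orbit at most once. The rectangle is \emph{proper} if $|U|,|V|\ge2$. Its \emph{weight} is $|U|+|V|$; for example, $(\{v\},N(v))$ has weight $m+1$.

\begin{proposition}\label{prop:rect}
Every rectangle has weight at most $m+1$. If some proper rectangle has weight $m+1$, then $m=2a+1$ is odd and $\Omega$ is the vertex set of a dial of base $m$ with $N(v_j)=\{v_{j-a},\dots,v_{j+a}\}$. Further, some element of $G$ acts as $v_j\mapsto v_{j+1}$, and $v_{a+1}\neq v_{-a}$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:small}, assuming Proposition \ref{prop:rect}]
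For distinct $u,v\in\Omega$, let $D'(u,v)$ be the average of $D(g,g')$ over $g\in u$ and $g'\in v$, and put $D'(u,u)=0$. This is a $G$-invariant pseudometric. Averaging $D(g,g')+D(g,hg')\ge1$ gives
\begin{equation}\label{eq:two}
D'(u,v)+D'(u,hv)\ge1\qquad(1\ne h\in H,\ \ u\ne v,hv).
\end{equation}
Let $v_0$ be the point $K$, and let $\mu'$ and $\rho'$ be the mean and the maximum of $D'(v_0,v)$ over $v\in N(v_0)$. Since $KYK=Y$, we have $\mu'\le\mu$ and $\rho'\le\rho$.

Suppose first that there is a proper rectangle of weight $m+1$. Then $Y$ is balanced of base $m=2a+1$. Write $d_i=D'(v_j,v_{j+i})$, which does not depend on $j$, and $S=d_1+\dots+d_a$. The triangle inequality and \eqref{eq:two} give
\[
d_i+d_{a-i}\ge d_a\quad(0\le i\le a),\qquad d_i+d_{a+1-i}\ge d_{a+1}\ge1-d_a\quad(1\le i\le a).
\]
Summing, $2S/(a+1)\ge d_a$ and $2S/a\ge1-d_a$. Hence $2S\ge a(a+1)/m$, and
\[
\mu\ge\mu'=\frac{2S}m\ge\frac{a(a+1)}{m^2}=\frac14\Big(1-\frac1{m^2}\Big).
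\]

Now suppose that there is no such rectangle. Put $R=1-\rho'$ and $\gamma'=1-2\rho'\ge\gamma$. For $0<r<R$ let $U_r=\{v\in N(v_0):D'(v_0,v)<r\}$. Then $(U_r,U_{R-r})$ is a rectangle. Indeed, if $u,v\in N(v_0)$ and $v\notin N(u)$, then $u$ and $v$ lie in different orbits and some $hv\neq v$ lies in $N(u)$, so $D'(u,v)\ge R$ by \eqref{eq:two}.

The weight of this rectangle is at most $m$ unless one side has $m$ points. That requires $r>\rho'$ or $R-r>\rho'$, which happens on a set of measure at most $2\gamma'$, and even then the weight is at most $m+1$. Therefore
\[
2m\mu'=\int_0^R\big(2m-|U_r|-|U_{R-r}|\big)\,dr\ge mR-2\gamma',
\]
that is,
\begin{equation}\label{eq:mu}
\mu'\ge\frac14+\gamma'\Big(\frac14-\frac1m\Big).
\end{equation}
For $m\ge5$ this gives $C(X)\le3/4-\gamma/20$.

For smaller $m$, take distinct $u,v$ with $v\in N(u)$. If $m=2$, then $N(u)=N(v)$, which is impossible. If $m=3$, then $(\{u,v\},\{u,v\})$ is a proper rectangle of weight $m+1$, contrary to assumption. If $m=4$, the rectangle $(\{u,v\},N(u)\cap N(v))$ shows that $|N(u)\cap N(v)|=2$ for all such $u,v$. Hence $C(Y)=(4+3\cdot2)/16=5/8$. At most $3\tau n^2$ triples $(x,y,xy)$ in $X^3$ have an entry outside $Y$, so $C(X)\le5/8+3\tau$. Also $C(X)\le3/4-\gamma\tau$ by \eqref{eq:stab} and \eqref{eq:mu}. Using the first bound when $\tau\le1/32$ and the second otherwise, we get $C(X)\le3/4-\gamma/32$.
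\end{proof}

It remains to prove Proposition \ref{prop:rect}. Call a rectangle \emph{full} if its weight has the largest possible value $\beta$. Each side of a full rectangle determines the other. We use two observations.

\emph{Crossing.} Suppose that $(U,V)$ and $(U',V')$ are full, that $U$ meets $U'$, and that $|V|+|V'|>m$. Then $V$ and $V'$ lie in a common $N(u)$, so they meet. Thus $(U\cap U',V\cup V')$ and $(U\cup U',V\cap V')$ are rectangles. Their weights add up to $2\beta$, so both are full.

\emph{Divisibility.} If the translates $gU$ of a side $U$ partition $\Omega$, then $|U|$ divides $m$. For two translates that meet the same orbit differ by an element of $H$, and so meet exactly the same $|U|$ orbits.

\subsection{The largest weight}

Choose a full rectangle $(U,V)$ with $k=|U|$ least. If $(U',V')$ is any full rectangle, then $|V|+|V'|\ge(\beta-k)+k>m$. By crossing and minimality, a translate of $U$ that meets $U'$ is contained in $U'$. It follows that the translates of $U$ partition $\Omega$, and that $V$ is a union of them. So $k$ divides both $m$ and $|V|$. As $m-k<|V|\le m$, we get $|V|=m$. Then $N(u)=V$ for all $u\in U$, whence $k=1$ and $\beta=m+1$.

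\subsection{From a proper rectangle to a dial}

Now choose a proper full rectangle with one side as small as possible, say of size $k\ge2$. Call the translates of this side \emph{lines}, and let $t$ be the number of lines through a point. For a line $L$, let $L^*$ be the opposite side, so that $|L^*|=m+1-k\ge(m+1)/2$. By minimality, a side of a full rectangle that is strictly contained in a line is a single point. For $u\in L$ put
\[
W(u,L)=N(u)\setminus L^*.
\]
This set has one point in each of the $k-1$ orbits missed by $L^*$.

\emph{Step 1. If $L\ne L'$ are lines through $u$, then $L\cap L'=\{u\}$, the sets $L^*$ and $L'^*$ meet, and $W(u,L)$ and $W(u,L')$ are disjoint.} Cross $(L,L^*)$ with $(L',L'^*)$. The full rectangle $(L\cap L',L^*\cup L'^*)$ must be $(\{u\},N(u))$.

\emph{Step 2. If a line $L$ meets $L'^*$ but is not contained in it, then $L\cap L'^*=\{u\}$ and $L'\cap L^*=\{v\}$ are single points, and}
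\begin{equation}\label{eq:corner}
W(u,L)=L'\setminus\{v\},\qquad W(v,L')=L\setminus\{u\}.
\end{equation}
Cross $(L,L^*)$ with $(L'^*,L')$. The first full rectangle obtained gives $L\cap L'^*=\{u\}$ and $L^*\cup L'=N(u)$. Counting shows that $L^*\cap L'$ is one point $v$, and the second gives $L\cup L'^*=N(v)$.

\emph{Step 3. For every line $L$ and every $u\in L$, there are a line $L'$ and a point $v\in L'\cap L^*$ satisfying \eqref{eq:corner}.} Suppose that $t\ge2$, and take $w\in W(u,L)$. By Step 1, all but at most one of the lines $L'$ through $w$ have $u\in L'^*$. For such a line $L\not\subset L'^*$, because $w\notin L^*$, so Step 2 applies. If $t=1$, then $k$ divides $m$ and so does not divide $|L^*|$. Some line then meets $L^*$ without being contained in it. Step 2 proves the claim for one point $u$, and transitivity proves it for all.

\emph{Step 4. We have $k=2$ and $t\ge2$.} Suppose that $k\ge3$ or $t=1$. Take distinct $u_1,u_2\in L$, and write $W(u_i,L)=L_i\setminus\{w_i\}$ with $w_i\in L^*$. Choose $h\in H$ so that $hL_1$ meets $L_2$. If these two lines were different, we would have $t\geq 2$ and hence $k\ge3$. By Step 1 they would lie in a common $N(z)$. They would then share their points in each of the $k-1\ge2$ orbits missed by $L^*$, contrary to Step 1.

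So $hL_1=L_2$. Since $w_i$ is the only point of $L_i$ whose orbit meets $L^*$, we get $hw_1=w_2$. Both points lie in $L^*$, so they are equal and $h=1$. But then $N(u_1)=N(u_2)$, a contradiction.

\emph{Step 5. We have $t=2$.} Let $L=\{u,u'\}$ and $W(u,L)=\{w\}$. If $t\ge3$, then, as in Step 3, two different lines $L_i=\{w,w_i\}$ satisfy $W(w_i,L_i)=\{u'\}$. Both sets $W(w,L_i)$ then consist of the point of $N(w)$ in the orbit of $u'$. This contradicts Step 1.

\emph{Step 6. The dial.} The lines are now the edges of a graph of degree two, and $G$ is transitive on its vertices and on its edges. For each edge $\{w,w'\}$ the set $N(w)\setminus N(w')$ is a single point. Count, modulo $H$, the triples $(v,w,w')$ in which $\{w,w'\}$ is an edge, $w\in N(v)$ and $w'\notin N(v)$. Choosing $w$ first gives $2m$. By transitivity, exactly two edges therefore leave each $N(v)$. So $N(v)$ consists of one proper arc of a component, and possibly some whole cycles. If a whole cycle occurred, its length would divide $m$ by the divisibility observation, and hence would divide the length of the shorter arc. So $N(v)$ is a proper arc of $m$ vertices containing $v$.

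Number the component of $v_0$. An element taking $v_0$ to $v_1$ acts on the indices as $j\mapsto j+1$ or $j\mapsto1-j$. An element taking $\{v_0,v_1\}$ to $\{v_1,v_2\}$ acts as $j\mapsto j+1$ or $j\mapsto2-j$. One of them, or their product, is the rotation $j\mapsto j+1$. Hence $N(v_j)=\{v_{j-a},\dots,v_{j+b}\}$ with fixed $a,b\ge0$, and symmetry of the relation forces $a=b$. Any $m$ consecutive vertices form a set $N(v)$, so we have a dial. Finally $v_{a+1}\ne v_{-a}$ because the arc is proper. This proves Proposition \ref{prop:rect}. \qed

\section{The second case: Antipodal points}\label{sec:large}

We now prove Proposition \ref{prop:large}. Implied constants are absolute and independent of $\delta$, which is taken sufficiently small. We write $r\approx s$ when $r-s=O(\delta)$. By \eqref{eq:basic}, each of $1-C(X)$, $\mu$ and $\rho/2$ equals $1/4+O(\delta^2)$. Fix $y\in Q$ with $\ell(y)=\rho$.

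\subsection{Every point lies between two poles}

\begin{lemma}\label{lem:lifts}
The element $y$ has two lifts $z_+,z_-$ of norm $1/2+O(\delta^2)$.
\end{lemma}

\begin{proof}
For $x\in X$, let $z(x)$ be the lift of $y$ for which $x'=z(x)^{-1}x$ lies in $X$. If $x$ is uniformly random in $X$, then so is $x'$, and $z(x)=z$ with probability $1-\|z\|$. Since $\|z(x)\|\le\|x\|+\|x'\|$, the nonnegative quantity $\|z(x)\|-\rho$ has mean $O(\delta^2)$. All lifts but the two shortest have norm at least $2/3$, so their total probability is $O(\delta^2)$. The two shortest each have probability at most $1-\rho$, so each has probability $1/2+O(\delta^2)$.
\end{proof}

\begin{lemma}\label{lem:anti}
For all $p,q\in Q$ we have $d(p,q)+d(q,py)\approx1/2$.
\end{lemma}

\begin{proof}
By invariance take $p=1$. The function $\Delta(q)=d(1,q)+d(q,y)-\rho$ is nonnegative and $2$-Lipschitz, and has mean $2\mu-\rho=O(\delta^2)$. It suffices to show that some ball of radius $O(\delta)$ in $Q$ has $\gg\delta n$ points. For then every ball of that radius does, and so contains a point where $\Delta=O(\delta)$. We may therefore assume that balls of radius $3\delta$ have at most $\delta n$ points.

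Call $q$ \emph{good} if $d(1,q)+d(q,y)\le1/2+\delta$. All but $O(\delta n)$ points are good. Let $B=\{g:\|g\|\le1/2+2\delta\}$. We claim that
\begin{equation}\label{eq:B}
|B\setminus X|=O(\delta n).
\end{equation}
A good $q$ with $\ell(q)\ge1/2-2\delta$ is within $3\delta$ of $y$. So only $O(\delta n)$ points have $\ell(q)\ge1/2-2\delta$, and each has at most two lifts in $B$. For any other $q$, the only lift in $B$ is $\sigma(q)$. If $\sigma(q)\notin X$, then the lift $x\in X$ has $\|x\|-\ell(q)\ge4\delta$. This occurs $O(\delta n)$ times, because $1-C(X)-\mu=O(\delta^2)$. The claim follows.

For good $p$, the lift $\sigma(p)\sigma(p^{-1}y)$ of $y$ has norm below $2/3$, so it is $z_+$ or $z_-$. By pigeonholing, there is a set $P$ of $\gg\delta n$ good points for which this lift is a fixed element $z$ and $\ell(p)$ lies in a fixed interval $[r,r+\delta]$. For good $q$ define a lift
\[
\lambda(q)=\begin{cases}\sigma(q)&\text{if }\ell(q)\le1/2-r,\\ z\,\sigma(y^{-1}q)&\text{otherwise.}\end{cases}
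\]
Then $D(\sigma(p),\lambda(q))\le1/2+2\delta$ for every $p\in P$. In the first case this follows by passing through $1$. In the second, pass through $z$ and use $d(p,y)\le1/2+\delta-r$ and $d(y,q)\le r+\delta$.

By \eqref{eq:B}, each set $\sigma(p)X$ with $p\in P$ contains all but $O(\delta n)$ of the elements $\lambda(q)$. Any two of these sets therefore differ in $O(\delta n)$ elements, and $P$ has diameter $O(\delta)$.
\end{proof}

Put $\pi(q)=\min(\ell(q),1/2-\ell(q))$. Up to $O(\delta)$, this is the distance from $q$ to the nearer of the poles $1$ and $y$.

We shall build dials as follows. Suppose that $K$ is a subgroup with $K\cap H=\{1\}$, and that $T=T^{-1}=KTK$ is a union of two left cosets of $K$ other than $K$. Joining $gK$ to the two cosets in $gT$ gives a $G$-invariant graph of degree two on $G/K$, and $H$ acts freely on its vertices.

\begin{lemma}\label{lem:base2}
If $\pi(q)\le1/20$ for all $q$, then there is a dial of base $2$.
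\end{lemma}

\begin{proof}
No value of $\ell$ lies strictly between $1/20$ and $9/20$, so $Q_0=\{q:\ell(q)\le1/20\}$ is a subgroup. By Lemma \ref{lem:anti} its complement is $yQ_0$. By \eqref{eq:mult}, $K=\sigma(Q_0)$ is a subgroup. The set $T=z_+K\cup z_-K$ contains two lifts of each element of $yQ_0$, of norm at most $11/20+O(\delta)$. Hence $T$ is the set of all lifts of such elements with norm below $2/3$. This description gives $T=T^{-1}$, and it gives $KT=T$ because $12/20+O(\delta)<2/3$. In the resulting graph, neighbours lie in different $H$-orbits, and there are two orbits.
\end{proof}

From now on, fix $a\in Q$ with $\pi(a)>1/20$.

\subsection{Finding the circle}

Let $\T=\mathbb R/\Z$, and let $|u|$ denote the distance from $u\in\T$ to $0$. For $r,s\in[0,1/2]$ one checks that
\begin{equation}\label{eq:circle}
|r+s|-|r-s|=2\min(r,\,s,\,1/2-r,\,1/2-s).
\end{equation}
By Lemma \ref{lem:anti}, for every $q$ the lift $\sigma(q)\sigma(q^{-1}y)$ is $z_+$ or $z_-$. Say accordingly that $q$ is on the positive or the negative \emph{side}, and put $\theta(q)=\ell(q)$ or $\theta(q)=-\ell(q)$ in $\T$.

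\begin{lemma}\label{lem:iso}
Either the extension splits, or for all $p,q\in Q$ we have
\[
d(p,q)\approx|\theta(p)-\theta(q)|\qquad\text{and}\qquad\theta(qy)\approx\theta(q)+1/2.
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:lip}
|\theta(p)-\theta(q)|\le d(p,q)+O(\delta).
\end{equation}
For points on the same side this is the triangle inequality. Let $p$ be positive and $q$ negative, and put $s=\ell(p)+\ell(q)$. If $\sigma(p^{-1}q)\ne\sigma(p)^{-1}\sigma(q)$, then $d(p,q)\ge1-s$. Otherwise
\[
d(p,q)=D(\sigma(p),\sigma(q))\ge D(z_+,z_-)-d(p,y)-d(q,y)\approx s.
\]
This proves \eqref{eq:lip}.

Suppose that $q$ and $qy$ are on one side and $w$ is on the other. Lemma \ref{lem:anti} gives $\ell(qy)\approx1/2-\ell(q)$. Hence, by \eqref{eq:lip} and \eqref{eq:circle},
\[
\tfrac12\approx d(q,w)+d(w,qy)\ge\tfrac12+2\min(\pi(q),\pi(w))-O(\delta).
\]
So $\min(\pi(q),\pi(w))\le A\delta$ for an absolute constant $A$.

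Assume first that each side contains a point with $\pi>A\delta$. Then for each $q$, either $qy$ is on the other side or $\pi(q)\le A\delta$. In both cases $\theta(qy)\approx\theta(q)+1/2$. Consequently
\[
d(p,q)\approx\tfrac12-d(p,qy)\le\tfrac12-|\theta(p)-\theta(qy)|+O(\delta)\approx|\theta(p)-\theta(q)|,
\]
which together with \eqref{eq:lip} gives the second alternative.

Otherwise we may assume that every negative point is within $O(\delta)$ of a pole. Let $\lambda(w)=z_+\sigma(y^{-1}w)$ for the negative points near $y$, and $\lambda(w)=\sigma(w)$ for all other points. Then $D(1,\lambda(w))+D(\lambda(w),z_+)\le1/2+O(\delta)$ for every $w$. Averaging the routes through $1$ and through $z_+$ shows that $\lambda(Q)$ has diameter at most $1/2+O(\delta)$.

Let $K$ be the subgroup generated by the elements $g$ with $\|g\|\le0.46$. For such $g$, the lifts $\lambda(w)g$ and $\lambda(w\bar g)$ are at distance less than $1$, so they are equal. Thus $\lambda(Q)K=\lambda(Q)$, which forces $K\cap H=\{1\}$. The image of $K$ in $Q$ contains $a$ and $a^{-1}y$, and hence $y$. Every $w$ satisfies $\ell(w)\le0.46$ or $\ell(y^{-1}w)\le0.46$, so this image is all of $Q$. Therefore $K$ is a complement.
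\end{proof}

\subsection{From the circle to a dial}

\begin{proof}[Proof of Proposition \ref{prop:large}]
A complement is a dial of base $1$, so we may assume the second alternative of Lemma \ref{lem:iso}. For $g\in Q$ put $\theta_g(q)=\theta(gq)-\theta(g)$. By invariance, $\theta_g$ also preserves distances up to $O(\delta)$, and $\theta_g(1)=0$. Hence $\theta_g(q)\approx\pm\theta(q)$ for each $q$. Let $\omega(g)$ be the sign for $q=a$, which is well defined since $|2\theta(a)|>1/10$.

If the opposite sign holds at $q$, then $|\theta(q)+\theta(a)|\approx|\theta(q)-\theta(a)|$. By \eqref{eq:circle} this gives $\pi(q)\approx0$, so that $-\theta(q)\approx\theta(q)$. Thus for all $g,q\in Q$,
\[
\theta(gq)=\theta(g)+\omega(g)\theta(q)+e(g,q)\pmod 1,
\]
with a real error $e(g,q)=O(\delta)$. Expanding $\theta(gg'a)$ in two ways shows that $\omega$ is a homomorphism. Expanding $\theta(gg'q)$ in two ways then gives
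\[
e(gg',q)+e(g,g')=e(g,g'q)+\omega(g)e(g',q).
\]
This holds modulo $1$, and therefore holds exactly, since all the terms are small. Averaging over $q$, we find that $\chi(g)=\theta(g)+\frac1n\sum_qe(g,q)$ satisfies
\[
\chi(gg')=\chi(g)+\omega(g)\chi(g'),\qquad|\chi(g)|\approx\ell(g).
\]

So $Q$ acts on $\T$ by the isometries $u\mapsto\chi(g)+\omega(g)u$. The orbit of $0$ contains points within $O(\delta)$ of $0$, $\theta(a)$, $1/2$ and $\theta(a)+1/2$. Joining consecutive points of this orbit gives an invariant $m$-gon, with $m\ge4$ and with edges of length at most $0.45+O(\delta)$.

Let $Q_0$ be the stabilizer of $0$, and let $Q_1$ be the set of elements taking $0$ to one of its two neighbours. Then $\ell=O(\delta)$ on $Q_0$ and $\ell\le0.46$ on $Q_1$. By \eqref{eq:mult}, $K=\sigma(Q_0)$ is a subgroup, and $T=\sigma(Q_1)$ satisfies $T=T^{-1}=KTK$ and consists of two left cosets of $K$. The resulting graph on $G/K$ maps onto the $m$-gon by $gK\mapsto\chi(\bar g)$. The fibres are the $H$-orbits, and the two neighbours of a vertex go to the two neighbours of its image. Hence the graph is a dial of base $m$.
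\end{proof}

\section{Splitting thresholds and approximate homomorphisms}\label{sec:hom}

\begin{proof}[Proof of Corollary \ref{cor:threshold}]
Suppose that $C(X)>\kappa(Q)$, and let $m$ be the base given by Theorem \ref{thm:main}. If $m\ge3$, then $Q$ has a cyclic or dihedral quotient belonging to each prime factor of $m$. So $p\le m$ and $C(X)\le\kappa(Q)$, a contradiction. Hence $m=1$. A dial of base $m\ge2$ gives $Q$ a nontrivial solvable quotient, so the statement about perfect groups follows from Theorem \ref{thm:gap}.

For sharpness, let $Q$ be not perfect. If the prime $p$ does not exist, then $Q$ maps onto $\Z/2\Z$, and we put $p=2$. Thus $Q$ maps onto $E/p\Z$, where $E$ is $\Z$ or, for odd $p$, possibly the infinite dihedral group. Let $G\subset Q\times E$ consist of the pairs with the same image in $E/p\Z$, and let $H=\{1\}\times p\Z$. Then $G/H\cong Q$, and the action of $E$ on the line is a dial of base $p$. So $C(G,H)\ge\kappa(Q)$. No finite subgroup of $E$ maps onto $E/p\Z$, so the extension does not split.
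\end{proof}

In \cite{DSS} the splitting theorem was deduced from a theorem on approximate homomorphisms. We can now argue in the other direction. The next result is the theorem of \cite{BCLR}, with the same conclusion and with $7/9$ replaced by $\kappa(Q)$.

\begin{corollary}
Let $f$ be a map from a finite group $Q$ to any group $H$. Suppose that $f(q)f(q')=f(qq')$ for a proportion $\epsilon>\kappa(Q)$ of all pairs. Then $f$ agrees with a homomorphism outside a proportion at most $(3-\sqrt{24\epsilon-15})/12$ of $Q$.
\end{corollary}

\begin{proof}
Let $X$ be the graph of $f$ in $G=Q\times H$, so that $C(X)=\epsilon$. As in the last proof, the set $Y=\{g:\|g\|<1/2\}$ is a complement, and hence the graph of a homomorphism. It differs from $f$ on a proportion $\tau$ of $Q$. By \eqref{eq:basic} we have $1/4>1-\epsilon\ge\tau/2$, so $\tau<1/2$. Counting pairs $x,x'\in X$ in the same right coset of $Y$ gives
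\[
\frac34<1-\mu=\frac1{n^2}\sum_{g\in Y}|X\cap gX|\le(1-\tau)^2+\tau^2,
\]
so $\tau<1/4$. We finish as in \cite{BCLR}. The identity fails whenever the two maps differ at exactly one of $q$, $q'$ and $qq'$. By pairwise independence this has probability at least $3\tau-6\tau^2$. Hence $3\tau-6\tau^2\le1-\epsilon$, and $\tau$ is at most the smaller root of the corresponding quadratic.
\end{proof}

\section{Open Problems}

We have not found the best constant $c$ in Theorem \ref{thm:gap}. The proof is effective, but gives a very small value. The quaternion group with $H=\{\pm1\}$ has $C(G,H)=5/8$, so $c\le1/8$. What is the largest value of $C(G,H)$ below $3/4$, or the supremum of such values?

One might also hope to remove the assumption that $H$ is normal, but then no threshold below $1$ forces a complement. Let $n\equiv2\pmod4$, let $G=A_n$, and let $H$ be the stabilizer of $1$. The powers of the cycle $(1\,2\cdots n-1)$, together with one element taking $1$ to $n$, represent the left cosets and give $C(X)\ge(1-1/n)^2$. A complement would contain an involution without fixed points, and such a permutation is odd.

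Finally, it was conjectured in \cite{DSS} and \cite{Shao} that square digit sets are asymptotically optimal in two dimensions, so that $C(\Z^2,b\Z^2)\to9/16$. Hexagons do better.

\begin{proposition}
As $b\to\infty$, we have $C(\Z^2,b\Z^2)\ge7/12+o(1)$.
\end{proposition}

\begin{proof}
The hexagon $P=\{(u,v):|u|,|v|,|u+v|\le1\}$ has area $3$, and tiles the plane under the lattice $L$ generated by $(1,1)$ and $(2,-1)$. The points of $b^{-1}L$ in a half-open copy of $P$ are coset representatives for $L\subset b^{-1}L$, a pair isomorphic to $b\Z^2\subset\Z^2$. For these sets, $C(X)$ tends to the probability that the sum of two uniform points of $P$ lies in $P$.

Linear symmetries of $P$ permute transitively the six triangles meeting at the origin. For $(r,s)$ in the triangle $r,s\ge0$, $r+s\le1$, the set $P\cap(P+(r,s))$ is a $(2-r)\times(2-s)$ rectangle with two corners of area $1/2$ removed. Its area is $3-2(r+s)+rs$, which has mean $3-4/3+1/12=7/4$ over the triangle. The probability is therefore $7/12$.
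\end{proof}

Shao's upper bound \cite{Shao} is $1-3\sqrt3/(4\pi)+o(1)=0.5865\ldots+o(1)$, while $7/12=0.5833\ldots$. We expect that $7/12$ is the true limit, but have no proof.

\begin{thebibliography}{99}

\bibitem{Alon} N.~Alon. Minimizing the number of carries in addition. \emph{SIAM J. Discrete Math.}, 27(1):562--566, 2013.

\bibitem{BCLR} M.~Ben-Or, D.~Coppersmith, M.~Luby, and R.~Rubinfeld. Non-abelian homomorphism testing, and distributions close to their self-convolutions. \emph{Random Structures Algorithms}, 32(1):49--70, 2008.

\bibitem{DeVos} M.~DeVos. The structure of critical product sets. arXiv:1301.0096.

\bibitem{DSS} P.~Diaconis, X.~Shao, and K.~Soundararajan. Carries, group theory, and additive combinatorics. \emph{Amer. Math. Monthly}, 121(8):674--688, 2014. arXiv:1309.0434.

\bibitem{Fournier} J.~Fournier. Sharpness in Young's inequality for convolution. \emph{Pacific J. Math.}, 72(2):383--397, 1977.

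\bibitem{Ham} Y.~O. Hamidoune. An isoperimetric method in additive theory. \emph{J. Algebra}, 179:622--630, 1996.

\bibitem{JT} Y.~Jing and C.-M. Tran. Measure growth in compact semisimple Lie groups and the Kemperman inverse problem. arXiv:2303.15628.

\bibitem{Kazhdan} D.~Kazhdan. On $\varepsilon$-representations. \emph{Israel J. Math.}, 43:315--323, 1982.

\bibitem{Kneser} M.~Kneser. Absch\"atzung der asymptotischen Dichte von Summenmengen. \emph{Math. Z.}, 58:459--484, 1953.

\bibitem{Mon} F.~Monopoli. Minimizing the frequency of carries in modular addition. arXiv:1511.02404.

\bibitem{Shao} X.~Shao. Large values of the additive energy in $\mathbb R^d$ and $\Z^d$. arXiv:1308.2247.

\bibitem{Tao} T.~Tao. An inverse theorem for an inequality of Kneser. arXiv:1711.04337.

\bibitem{Vosper} A.~G. Vosper. The critical pairs of subsets of a group of prime order. \emph{J. London Math. Soc.}, 31:200--205, 1956.

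\bibitem{Watkins} M.~E. Watkins. Connectivity of transitive graphs. \emph{J. Combinatorial Theory}, 8:23--29, 1970.

\end{thebibliography}

\end{document}
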